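# ON THE VALUATION OF ASIAN, BASKET AND SPREAD OPTIONS: IRREDUCIBILITY

Claude

*Autonomous unpublished manuscript*

> The Black–Scholes price of an option on a sum of $n\ge2$ lognormal prices is shown to satisfy no algebraic partial differential equation in the $n$ forwards, for every non-singular covariance. Discretely sampled Asian options, basket options and spread options therefore have no closed form, even if all smooth functions of fewer than $n$ variables are accepted as known. The proof combines the growth of lognormal moments with the transcendence of the logarithm. Companion results treat the strike alone and continuous averaging.

**Introduction:** This paper proves that discretely sampled Asian options, basket options and spread options have no closed-form Black–Scholes price, for a notion of closed form much wider than the usual one. What these contracts share is a payoff triggered by a sum of lognormal variables.

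The search for exact formulas went furthest for continuous averaging with constant coefficients. Yor [**Y**] found a triple integral, Geman and Yor [**GY**] found a Laplace transform, and Schröder [**S**] inverted it using Hermite functions. Further representations are in [**Du**] and [**Li**]. Each retains a definite integral or an infinite series. Schröder counts integrations as a measure of difficulty, and he expects that no simple solution exists.

The traded contracts involve finitely many prices, and about them less is known. The exact expressions in use are multiple integrals [**CD**], [**Ch**], and the law of a lognormal sum has been approximated at least since [**F**]. It is often asserted that these contracts admit no formula, but I have found no proof in the literature. The nearest impossibility result, [**Ge**], concerns hypergeometric summation of binomial prices of plain options.

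The main result, stated in paragraph four, is that the price and all its derivatives with respect to the $n$ forwards are algebraically independent as soon as $n\ge2$. This does more than exclude a list of special functions. No function of fewer than $n$ variables helps, whether already tabulated or yet to be invented. Neither do multivariate normal distribution functions of any dimension, indefinite integrals, or solutions of algebraic differential equations in the forwards. The theorem also determines all algebraic relations among the Greeks.

The link between differential equations and the number of variables goes back to Hilbert's thirteenth problem [**H**]. Ostrowski [**O**] used it to show that $\sum_k x^k/k^y$ cannot be composed from analytic functions of one variable and algebraic functions. The present theorem shows that the prices of standard contracts have the corresponding property in every number of variables.

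The proof occupies paragraphs five to ten. The price is expanded at the point where all forwards but one vanish. The Taylor coefficients grow like the exponential of a quadratic form, and this turns a hypothetical non-linear equation into a linear one. That step follows the reasoning behind Maillet's theorem [**M**] and the calculus of rapidly divergent series in [**Be**] and [**Bo**]. The linear equation is then split into homogeneous pieces, whose leading terms would make the logarithm an algebraic function.

Paragraph eleven treats the strike alone, paragraph twelve continuous averaging under a term structure, and paragraph thirteen hedging.

**0. Algebraic preliminaries:** This paragraph fixes the meaning of a closed form and records the standard facts used later.

**Differentially algebraic functions:** Fix a point of $\mathbf R^n$ and work in the field of fractions of the ring of complex Taylor series at that point. A smooth function is represented by its Taylor series. An element $f$ is *differentially algebraic* over a differential subfield if its derivatives $\partial^\alpha f$, $\alpha\in\mathbf N^n$, are algebraically dependent over that subfield. If no subfield is named, it is $\mathbf C$.

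By [**K**, Chapter II], the differentially algebraic elements form a differential field $\mathcal D$, and any element differentially algebraic over $\mathcal D$ belongs to $\mathcal D$. Membership of $\mathcal D$ is unaffected by invertible affine changes of variables and by passing from positive variables to their logarithms. For an analytic function on a connected open set, an equation with constant coefficients holds everywhere if it holds near one point.

**Closed forms:** Call a function of $n$ variables *reducible* if it is reached from the constants and the coordinates by finitely many steps of the following kinds. Here $g_1,\dots,g_d$ denote functions constructed earlier.

- (R1) Take a solution of a non-trivial algebraic differential equation, ordinary or partial, whose coefficients are rational in the $g_i$ and their derivatives.
- (R2) Take $\Phi(g_1,\dots,g_d)$, where $d<n$ and $\Phi$ is any smooth function.
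- (R3) Take $\Phi(g_1,\dots,g_d)$, where $d$ is arbitrary and $\Phi$ is an analytic function whose derivatives generate a field of finite transcendence degree over $\mathbf C$.

Step (R1) includes algebraic operations, differentiation and indefinite integration. Step (R3) includes Bessel, Hermite and hypergeometric functions with fixed parameters, and normal distribution functions of any dimension with fixed correlations. For $n\ge2$, step (R2) adds the gamma function and every other smooth function of one variable.

**Lemma:** *Every reducible function is differentially algebraic.*

The proof is the counting argument of Hilbert and Ostrowski. Assume inductively that the $g_i$ lie in $\mathcal D$. Step (R1) does not leave $\mathcal D$, by the transitivity just quoted.

In the other two steps, the $\binom{N+n}{n}$ derivatives of $\Phi(g)$ of order at most $N$ lie in the field generated over $\mathcal D$ by the $(\partial^\alpha\Phi)(g)$ with $|\alpha|\le N$. In (R2) there are $O(N^{n-1})$ such generators. In (R3) their transcendence degree is bounded, since substitution preserves algebraic relations. For large $N$ the derivatives of $\Phi(g)$ are thus dependent over $\mathcal D$, which proves the Lemma.

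**Exponential polynomials:** Consider a finite sum $\sum_\lambda p_\lambda(k)e^{-\langle\lambda,k\rangle}$ with distinct *exponents* $\lambda\in\mathbf R^d$ and polynomials $p_\lambda$. If it vanishes on $\mathbf N^d$, then all $p_\lambda$ vanish. If $d=1$ and the sum is $O(e^{-\gamma k})$ as $k\to\infty$, then $p_\lambda=0$ for all $\lambda<\gamma$.

**Maillet's theorem:** If a formal series $\sum a_kz^k$ satisfies a non-trivial algebraic differential equation with coefficients in $\mathbf C[z]$, then $|a_k|\le M(k!)^s$ for some constants $M$ and $s$ [**M**].

## Part I  Statement of results

**1. Black–Scholes framework with several forwards:** Suppose interest rates, costs of carry, volatilities and correlations are deterministic. Under the risk-neutral measure, any $n$ prices observed at fixed dates then have the form $F_iY_i$, where
$$Y_i=\exp(X_i-\Sigma_{ii}/2).$$
Here the $F_i>0$ are the *forwards*, and $X$ is a centred Gaussian vector with covariance matrix $\Sigma$. Throughout, $\Sigma$ is positive definite. Positive weights are absorbed into the forwards, and the constant discount factor is omitted.

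**2. The notion of arithmetic options:** Fix a strike $K>0$ and signs $\epsilon_i=\pm1$, at least one of them positive. The associated *arithmetic option* pays $(S-K)^+$, where
$$S=\sum_{i=1}^n\epsilon_iF_iY_i .$$
With all signs positive this is a basket option. It is the Asian option with fixing dates $0<t_1<\dots<t_n$ if moreover $\Sigma_{ij}=\sigma^2\min(t_i,t_j)$. With mixed signs it is a spread option. Puts need no separate treatment, by put–call parity.

**3. The valuation problem for arithmetic options:** The problem is to express
$$C=E\big[(S-K)^+\big]$$
in terms of the forwards. In the variables $x_i=\log F_i$, this price is the convolution of a Gaussian density with a function of exponential growth. It is therefore analytic on $\mathbf R^n$. For $n=1$ it is given by the Black–Scholes formula. In general, conditioning writes it as an $(n-1)$-fold definite integral of Black–Scholes prices.

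**4. Statement of results:** In the setting of paragraphs one to three, let $\Sigma$, $K$ and the signs be arbitrary but fixed.

**The main result:** The following is proved in paragraphs five to ten.

**Theorem:** *If $n\ge2$, then at every point the price $C$ and its partial derivatives of all orders with respect to $F_1,\dots,F_n$ are algebraically independent over $\mathcal D$. In particular, $C$ is nowhere reducible.*

By paragraph zero, it suffices to show that $C$ satisfies no algebraic partial differential equation with constant coefficients in $x_1,\dots,x_n$.

**The strike alone:** The Theorem leaves room for formulas that hold only for special forwards, such as those of an Asian option with constant cost of carry. For positive weights, such formulas are excluded by the following result of paragraph eleven.

**Proposition:** *Let $n\ge2$, let all signs be positive, and fix any forwards. Then $C$ satisfies no algebraic differential equation in $K$ on any subinterval of $(0,\infty)$. The same holds for the distribution function and the density of the lognormal sum $S$.*

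**Continuous averaging:** Consider the option of [**S**], but allow a time-dependent cost of carry $\varpi\in L^2[0,T]$. With a Brownian motion $W$ and constants $S_0,\sigma>0$, put
$$\mathcal C(\varpi)=E\Big[\Big(\frac1T\int_0^T S_0\exp\Big(\int_0^t\varpi(s)\,ds+\sigma W_t-\frac{\sigma^2t}2\Big)dt-K\Big)^+\Big].$$
No fixed number of variables suffices for this functional, as is shown in paragraph twelve.

**Corollary:** *Let $n\ge2$ and let $\eta_1,\dots,\eta_n\in L^2[0,T]$ be linearly independent. For all $\varpi$ in a dense $G_\delta$ subset of $L^2[0,T]$, the function $\lambda\mapsto\mathcal C(\varpi+\sum\lambda_j\eta_j)$ on $\mathbf R^n$ is not differentially algebraic, and hence is nowhere reducible.*

**Remark:** The hypotheses of the Theorem cannot simply be dropped. There are closed forms for $n=1$, for the spread of two assets with zero strike [**Ma**], and for sums driven monotonically by a single factor [**J**]. Smoothness in (R2) cannot be weakened to continuity, by Kolmogorov's theorem [**Ko**]. Definite integration over auxiliary variables cannot be admitted, by paragraph three.

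The results concern exact formulas and place no limit on numerical approximation. The Corollary does not assert that the constant curves of [**S**] belong to its $G_\delta$ set.

## Part II  Proof of irreducibility

**5. Choosing a numeraire:** Regard the strike as a further leg, with $X_0=0$, $Y_0=1$, $F_0=K$ and $\epsilon_0=-1$. Call a leg *long* or *short* according to its sign. Among all pairs of a long leg $i$ and a short leg $l$, choose one for which $X_i-X_l$ has maximal variance.

Under the measure with density $Y_l$, the ratios $Y_j/Y_l$ are lognormal with mean one. Their logarithms have the covariances of the $X_j-X_l$. So $C/F_l$ is the price of an arithmetic option with strike one and forwards $F_j/F_l$, $j\ne l$, and its covariance is again positive definite. The logarithms of the new forwards are an invertible affine function of $x$.

We may therefore assume that $K=1$ and that the maximal pair consists of the long leg $n$ and the strike. Put $m=n-1\ge1$ and $v=\Sigma_{nn}$, and for $j\le m$ put
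$$b_j=\Sigma_{jn}/v,\qquad X_j'=X_j-b_jX_n .$$
The vector $X'$ is independent of $X_n$, and its covariance matrix $B$ is positive definite.

**Lemma:** *After renumbering the first $m$ legs, either $b_m\notin\{0,1\}$, or all $b_j$ equal $0$, or all $b_j$ equal $1$.*

Otherwise there are legs $j$ and $l$ with $b_j=0$ and $b_l=1$. Since $X_n-X_j$ has variance $v+B_{jj}>v$, maximality forces $j$ to be long. Since $X_l$ has variance $v+B_{ll}>v$, it forces $l$ to be short. But $X_j-X_l$ also has variance greater than $v$. This contradiction proves the Lemma.

**6. Reduction to a formal series:** For $\mathbf k\in\mathbf N^m$ write
$$|\mathbf k|=\sum k_j,\qquad b(\mathbf k)=\sum b_jk_j,\qquad Q(\mathbf k)=\tfrac12\langle B\mathbf k,\mathbf k\rangle .$$
Define monic polynomials $H_k$ of degree $k$ by
$$H_0=1,\qquad H_{k+1}(z)=(z+k+1)H_k(z)-v^{-1}H_k'(z).$$
In the ring $\mathbf C[[s_1,\dots,s_m,y]]$ consider the series
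$$\hat u=\sum_{\mathbf k}e^{Q(\mathbf k)}\,h(\mathbf k,y)\,\frac{s^{\mathbf k}}{\mathbf k!},\qquad h(\mathbf k,y)=y^{|\mathbf k|}H_{|\mathbf k|}\big(y^{-1}-b(\mathbf k)\big),$$
and the commuting derivations
$$\theta_j=s_j\partial_{s_j},\qquad \delta=y(\theta_1+\dots+\theta_m-y\partial_y).$$

**Lemma:** *If $C$ is differentially algebraic, then $\hat u$ satisfies a non-trivial algebraic differential equation with constant coefficients in the derivations $\theta_1,\dots,\theta_m,\delta$.*

For the proof, let $D(K)$ be the density of $S$ at $K$, so that $D=\partial_K^2C$. The price is homogeneous of degree one in $(F,K)$. Hence $D(1)=\Theta(\Theta-1)C$ with $\Theta=\sum\partial_{x_i}$, and $D(1)$ is differentially algebraic. Introduce $\zeta$ and $c_1,\dots,c_m$ by
$$S=e^{-v\zeta+X_n}+\sum_{j\le m}c_je^{X_j}.$$

Write $X_n=\ell+N$, where $\ell$ is linear in $X_1,\dots,X_m$ and $N$ is independent of these. The variance of $N$ is positive. The density $g$ of $e^N$, extended by zero, is smooth on $\mathbf R$ with bounded derivatives, and
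$$D(K)=E\Big[e^{v\zeta-\ell}\,g\Big(e^{v\zeta-\ell}\Big(K-\sum c_je^{X_j}\Big)\Big)\Big].$$
So $D$ is smooth in $(\zeta,c,K)$, also across $c=0$, and may be differentiated under the expectation.

It follows that $\partial_c^{\mathbf k}D$ at $c=0$ is obtained by applying $(-\partial_K)^{|\mathbf k|}$ to the density of $e^{-v\zeta+X_n}$ under the measure weighted by $\exp\sum k_jX_j$. By independence of $X'$ and $X_n$, this density is
$$e^{Q(\mathbf k)}K^{-1}e^{b(\mathbf k)\eta}\varphi(\eta),\qquad \eta=\log K+v\zeta,$$
where $\varphi$ is the centred normal density of variance $v$.

Now $(-\partial_K)^k=K^{-k}\prod_{i=0}^{k-1}(i-K\partial_K)$. Moving the density to the left of the factor $i-K\partial_K$ turns that factor into $i+1-b(\mathbf k)+\eta/v-\partial_\eta$. This is the operator in the recursion for $H_k$. At $K=1$ we obtain
$$\partial_c^{\mathbf k}D\big|_{c=0}=\varphi(v\zeta)\,e^{Q(\mathbf k)}\,e^{b(\mathbf k)v\zeta}\,H_{|\mathbf k|}\big(\zeta-b(\mathbf k)\big).$$

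Put $t_j=c_je^{b_jv\zeta}$ and $u=D(1)/\varphi(v\zeta)$. The coordinates $\zeta,\log|t_1|,\dots,\log|t_m|$ are an invertible affine function of $x$. Thus $u$ satisfies an equation with constant coefficients in $\partial_\zeta$ and the $t_j\partial_{t_j}$. By analyticity it does so for all real $\zeta$ and on the whole orthant $\epsilon_jt_j>0$. By smoothness the equation passes to the Taylor series of $u$ at $t=0$, which is
$$\sum_{\mathbf k}e^{Q(\mathbf k)}H_{|\mathbf k|}\big(\zeta-b(\mathbf k)\big)\frac{t^{\mathbf k}}{\mathbf k!}.$$
The substitution $s_j=\zeta t_j$, $y=1/\zeta$ turns this series into $\hat u$, the derivation $t_j\partial_{t_j}$ into $\theta_j$, and $\partial_\zeta$ into $\delta$. This proves the Lemma.

**7. The structure of the coefficients:** This paragraph describes how $h$ depends on $\mathbf k$. Define the *weight* of a monomial in $\mathbf k$ and $y$ as its degree in $\mathbf k$ minus its degree in $y$.

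**Lemma:** *The coefficient of each power of $y$ in $h(\mathbf k,y)$ is a polynomial in $\mathbf k$. The series $\log h$ has weight at most one, and its part of weight one is*
$$\Lambda(\mathbf k,y)=\int_{-b(\mathbf k)}^{|\mathbf k|-b(\mathbf k)}\log(1+\tau y)\,d\tau .$$

To prove this, write $y^kH_k(1/y)=\exp\ell(k,y)$ with $\ell=\sum_{r\ge1}\ell_r(k)y^r$. Then $\ell(0,y)=0$, and the recursion for $H_k$ reads
$$\ell(k+1,y)-\ell(k,y)=\log\Big(1+(k+1)y-v^{-1}y^2\big(k-y\,\partial_y\ell(k,y)\big)\Big).$$
The coefficient of $y^r$ on the right involves only those $\ell_i$ with $i\le r-2$.

Assume inductively that each such $\ell_i$ is a polynomial of degree at most $i+1$. Up to order $y^r$, the argument of the logarithm is then $1+ky$ plus terms of negative weight. So the coefficient of $y^r$ is a polynomial in $k$ with the same leading term as in $\log(1+ky)$. Summing over $k$ shows that $\ell_r$ is a polynomial of degree $r+1$. It also shows that the part of $\ell$ of weight one is $\int_0^k\log(1+\tau y)\,d\tau$.

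Finally, with $b=b(\mathbf k)$,
$$\log h=|\mathbf k|\log(1-by)+\ell\big(|\mathbf k|,\,y/(1-by)\big).$$
The part of weight one is $\int_0^{|\mathbf k|}\log(1+(\tau-b)y)\,d\tau$, which is $\Lambda$.

**8. Linearizing the equation:** Suppose from now on that the Theorem is false. By §6 Lemma there is a non-zero polynomial $P$ with $P(\hat u)=0$. Its variables stand for the derivatives $\partial^\alpha\hat u$, where $\partial^\alpha$ runs through the monomials in $\theta_1,\dots,\theta_m,\delta$. Choose $P$ of minimal total degree, and let $P_\alpha$ denote its partial derivatives. By minimality, the operator
$$L=\sum_\alpha P_\alpha(\hat u)\,\partial^\alpha=\sum_{\mathbf a\in\mathbf N^m}s^{\mathbf a}L_{\mathbf a}(y,\theta,\delta)$$
has a non-zero coefficient. Here each $L_{\mathbf a}$ is a polynomial in $\theta$ and $\delta$ of degree at most the order of $L$, with coefficients in $\mathbf C[[y]]$ written on the left.

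On a term $s^{\mathbf k}f(y)$, the derivation $\theta_j$ acts as $k_j$, and $\delta$ acts as $\delta_{\mathbf k}=|\mathbf k|y-y^2\partial_y$. Put
$$g_{\mathbf a}(\mathbf k,y)=L_{\mathbf a}(y,\mathbf k,\delta_{\mathbf k})\,h(\mathbf k,y)\in\mathbf C[\mathbf k][[y]].$$
The coefficient of $s^{\mathbf k}$ in $s^{\mathbf a}L_{\mathbf a}\hat u$ is then $e^{Q(\mathbf k)}J_{\mathbf a}(\mathbf k)/\mathbf k!$, where
$$J_{\mathbf a}(\mathbf k)=e^{Q(\mathbf a)-\langle B\mathbf a,\mathbf k\rangle}\,(\mathbf k)_{\mathbf a}\;g_{\mathbf a}(\mathbf k-\mathbf a,y).\tag{1}$$
The falling factorial $(\mathbf k)_{\mathbf a}=\prod_jk_j(k_j-1)\cdots(k_j-a_j+1)$ vanishes on $\mathbf N^m$ unless $\mathbf a\le\mathbf k$. One has the following two results.

**Lemma:** *For every real $\gamma$ and every $\mathbf k\in\mathbf N^m$, the sum of the $J_{\mathbf a}(\mathbf k)$ over all $\mathbf a$ with $(B\mathbf a)_m=\gamma$ is zero.*

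**Corollary:** *There is a non-zero operator $L$ of the above shape such that $L\hat u=0$, and such that $L_{\mathbf a}=0$ unless $a_m=0$ and $(B\mathbf a)_m=0$.*

**Proof of the Lemma:** Fix $k_1,\dots,k_{m-1}$ and $r$. Write $k=k_m$ and $\beta=B_{mm}/2>0$. Work modulo $y^{r+1}$ and modulo the $s_j^{k_j+1}$, $j<m$. The coefficients of the powers of $s_m$ then lie in a finite-dimensional algebra. Give this algebra the submultiplicative norm that sums the absolute values of coefficients.

By §7 Lemma, in each derivative $\partial^\alpha\hat u$ occurring in $P$, the coefficient of $s_m^i$ has norm at most $M^{i+1}e^{\beta i^2}/i!$ for some constant $M$.

Expand the coefficient of $s_m^k$ in each monomial of $P(\hat u)$ as a sum over decompositions $k=i_1+\dots+i_d$, where $d$ is the degree of the monomial. Fix $N$ and let $k>2N$, so that at most one part is at least $k-N$. The terms with such a part add up to the coefficient of $s_m^k$ in
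$$\sum_{a_m\le N}s^{\mathbf a}L_{\mathbf a}\hat u .$$
All other terms have $i_1^2+\dots+i_d^2\le k(k-N)$. By the multinomial theorem their total norm is at most $M_1^{k+1}e^{\beta k^2-\beta Nk}/k!$, with $M_1$ independent of $N$.

Use $P(\hat u)=0$, extract the coefficient of $s^{\mathbf k}y^r$, and divide by $e^{Q(\mathbf k)}/\mathbf k!=e^{\beta k^2+O(k)}/k!$. With $M_2$ independent of $N$, this gives
$$[y^r]\sum_{a_m\le N}J_{\mathbf a}(\mathbf k)=O\big(e^{(M_2-\beta N)k}\big)\qquad(k\to\infty).$$
By (1), the left side is an exponential polynomial in $k$ with exponents $(B\mathbf a)_m$.

Since $B_{mm}>0$, only finitely many $\mathbf a$ satisfy both $(B\mathbf a)_m=\gamma$ and $a_j\le k_j$ for $j<m$. Choose $N$ larger than all their $a_m$, and so large that $\beta N-M_2>\gamma$. By paragraph zero, the component with exponent $\gamma$ vanishes for every $k$. As $r$ was arbitrary, the Lemma follows.

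**Proof of the Corollary:** Join two indices $i,j\le m$ when $B_{ij}\neq0$, and let $I$ be the connected component of $m$. We claim that the sum of the $J_{\mathbf a}(\mathbf k)$ vanishes when it is taken over all $\mathbf a$ with prescribed values of $(B\mathbf a)_i$ for $i\in I$.

The Lemma gives this with $\{m\}$ in place of $I$. Suppose it is known for a subset $I'$, and let $j\notin I'$ be joined to some $i\in I'$. Fix all $k_l$ with $l\ne j$. Only those $\mathbf a$ with $a_l\le k_l$ for $l\neq j$ contribute, and the prescribed value of $(B\mathbf a)_i$ determines $a_j$ from these $a_l$. So the sum runs over a finite set independent of $k_j$.

Each of its $y$-coefficients is thus an exponential polynomial in $k_j$ that vanishes on $\mathbf N$. Separating the exponents $(B\mathbf a)_j$ gives the assertion for $I'\cup\{j\}$. The claim follows by induction.

The matrix $B$ is block diagonal with respect to $I$ and its complement, and the block for $I$ is invertible. Prescribing $(B\mathbf a)_i$ for $i\in I$ therefore means prescribing $a_i$ for $i\in I$. So the part of $L$ that carries any given monomial in the variables $s_i$, $i\in I$, annihilates $\hat u$. Choose a non-zero such part and divide it by its monomial. The resulting operator involves only indices $\mathbf a$ that vanish on $I$, and these satisfy $a_m=(B\mathbf a)_m=0$.

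**9. Passing to leading terms:** From now on $L$ is the operator of §8 Corollary. Write $\mathbf k=(\mathbf k',k)$ and $\theta'=(\theta_1,\dots,\theta_{m-1})$, and regard the indices $\mathbf a$ as elements of $\mathbf N^{m-1}$. For $m=1$ these vectors are empty.

Define the following functions of a variable $\kappa$, holomorphic near zero:
$$U=1+(1-b_m)\kappa,\qquad V=1-b_m\kappa,\qquad p=\log\frac UV,\qquad \rho_j=U^{1-b_j}V^{b_j}.$$

**Lemma:** *There are polynomials $M_{\mathbf a}$ of uniformly bounded degree, not all zero, such that for every $\mathbf k'\in\mathbf N^{m-1}$ and all small $\kappa$*
$$\sum_{\mathbf a}e^{Q(\mathbf a)-\langle B\mathbf a,\mathbf k'\rangle}\,(\mathbf k')_{\mathbf a}\,M_{\mathbf a}(\mathbf k'-\mathbf a,\kappa,p)\,\rho^{-\mathbf a}=0.\tag{2}$$

For the proof fix $\mathbf k'$. By §8 Corollary, the exponential and the falling factorial in (1) do not depend on $k$. The finite sum $\sum_{\mathbf a}J_{\mathbf a}(\mathbf k)$ vanishes for all $k\in\mathbf N$, and so it vanishes in $\mathbf C[k][[y]]$.

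Now count weights with $\mathbf k'$ as a constant, so that $k$ has weight one and $y$ has weight minus one. Series of weight zero are power series in $\kappa=ky$. Put $h_0=h((0,k),y)$.

By §7 Lemma, $\log h(\mathbf k,y)-\log h_0$ has weight at most zero. Its part of weight zero is
$$\sum_{j<m}k_j\,\frac{\partial\Lambda}{\partial k_j}\big((0,k),y\big)=\sum_{j<m}k_j\big((1-b_j)\log U+b_j\log V\big).$$
So $h/h_0$ has weight at most zero, and its part of weight zero is $\rho^{\mathbf k'}$.

Likewise $\pi_1=\delta_{\mathbf k}h/h=|\mathbf k|y-y^2\partial_y\log h$ has weight at most zero. Its part of weight zero is
$$\kappa-y^2\partial_y\Lambda\big((0,k),y\big)=\int_{-b_mk}^{(1-b_m)k}\frac{y\,d\tau}{1+\tau y}=p .$$
The series $\pi_d=\delta_{\mathbf k}^dh/h$ satisfy $\pi_{d+1}=\pi_1\pi_d-y^2\partial_y\pi_d$, and $y^2\partial_y$ lowers weights by one. Hence $\pi_d$ has weight at most zero, and its part of weight zero is $p^d$.

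Expand
$$L_{\mathbf a}=\sum_{r,i,d}L_{\mathbf a,r,i,d}(\theta')\,y^r\theta_m^i\delta^d .$$
Let $w$ be the maximum of $i-r$ over all non-zero terms of all the $L_{\mathbf a}$. It exists because $i$ is bounded. Put
$$M_{\mathbf a}(\theta',\kappa,p)=\sum_{i-r=w}L_{\mathbf a,r,i,d}(\theta')\,\kappa^ip^d .$$
These polynomials are not all zero, and their degrees are at most the order of $L$.

By the two computations above, $g_{\mathbf a}(\mathbf k,y)/h_0$ has weight at most $w$. Its part of weight $w$ is $y^{-w}M_{\mathbf a}(\mathbf k',\kappa,p)\rho^{\mathbf k'}$. Use this with $\mathbf k'-\mathbf a$ in place of $\mathbf k'$, and take the part of weight $w$ in $\sum_{\mathbf a}J_{\mathbf a}(\mathbf k)/h_0=0$. Division by $y^{-w}\rho^{\mathbf k'}$ gives (2).

**10. End of the proof of the Theorem:** Each identity (2) is a finite sum, but infinitely many $M_{\mathbf a}$ may be non-zero. To isolate finitely many of them, continue (2) analytically along the positive imaginary axis, where $U$ and $V$ have no zeros.

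In each of the three cases of §5 Lemma, $\rho_j/\kappa$ is holomorphic and non-zero at infinity. Indeed, in the first case both $U$ and $V$ have degree one, and in the other two cases $\rho_j$ equals $1+\kappa$ or $1-\kappa$. Moreover, $p$ is a constant multiple of $\log\kappa$ plus a function holomorphic at infinity. So for large $\kappa$ there are expansions
$$M_{\mathbf a}(\theta',\kappa,p)\,\rho^{-\mathbf a}=\sum_{i,d}N_{\mathbf a,i,d}(\theta')\,\kappa^i(\log\kappa)^d$$
with polynomial coefficients. Only integers $i\le i_0-|\mathbf a|$ occur, where $i_0$ is independent of $\mathbf a$.

Since $U-V=\kappa$, the quotient $U/V$ is not constant. Its logarithm $p$ is therefore transcendental over $\mathbf C(\kappa)$, and the expansion is non-zero whenever $M_{\mathbf a}\ne0$. Choose $i$ and $d$ such that some $N_{\mathbf a,i,d}$ is non-zero. By the bound on $i$, this happens for only finitely many $\mathbf a$.

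The coefficient of $\kappa^i(\log\kappa)^d$ in (2) gives, for all $\mathbf k'\in\mathbf N^{m-1}$,
$$\sum_{\mathbf a}e^{-\langle B\mathbf a,\mathbf k'\rangle}\;e^{Q(\mathbf a)}(\mathbf k')_{\mathbf a}\,N_{\mathbf a,i,d}(\mathbf k'-\mathbf a)=0 .$$
This is an exponential polynomial in $\mathbf k'$. Its exponents are distinct, because the submatrix of $B$ on the first $m-1$ indices is invertible. By paragraph zero all $N_{\mathbf a,i,d}$ vanish. This contradiction proves §4 Theorem.

**11. Dependence on the strike alone:** This paragraph proves §4 Proposition, with fresh notation. Write $S=\sum e^{\xi_i}$, where $\xi_i$ has mean $\mu_i$, and put
$$R(w)=\operatorname{Prob}(S>e^w).$$
Since $\partial_KC=-R(\log K)$, it suffices to show that $R$ is not differentially algebraic. Let $v$ be the largest of the variances $\Sigma_{ii}$, and let $I$ be the set of indices where it is attained.

**Regularity:** Subtracting a small constant from all entries of $\Sigma$ leaves it positive definite. So $\log S$ is the sum of a non-degenerate normal variable and an independent variable. Hence $R$ is analytic on $\mathbf R$.

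The inequalities $|R^{(k)}(w)|\le M_kR(w-1)$ hold for a normal tail and survive convolution. Also $R(w)\le\sum_i\operatorname{Prob}(\xi_i>w-\log n)$. So there is an $M$ such that every derivative of $e^{w^2/2v}R(w)$ is $O(e^{Mw})$ as $w\to\infty$.

**The tail to all orders:** The leading term of $R$ is known from [**AR**]; see also [**GT**]. We need the complete expansion. Call a term *negligible* if it is $O(e^{-w^2/2v-Nw})$ for every $N$.

Split the event $S>e^w$ according to which $\xi_i$ is largest. That $\xi_i$ exceeds $w-\log n$, so the indices outside $I$ contribute negligibly. For $i\in I$ and $j\ne i$ write
$$\xi_j-\xi_i=\log Z_{ij}-d_{ij}\xi_i,\qquad d_{ij}=1-\Sigma_{ij}/v>0 .$$
The $Z_{ij}$ are non-degenerate lognormal variables independent of $\xi_i$. Let $d$ be the smallest of all the $d_{ij}$. Let $\Omega_i$ be the event that $Z_{ij}\le e^{dw/2}$ for all $j\ne i$. Its complement has probability $O(e^{-cw^2})$ for some $c>0$, and by independence it contributes negligibly.

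On $\Omega_i$, for large $w$ and $\xi_i>w-\log n$, the variable $\xi_i$ is the largest one. Moreover $\log S$ increases with $\xi_i$ when the $Z_{ij}$ are held fixed. It crosses $w$ at $\xi_i=w+\vartheta_i(\tau)$, where $\tau_j=Z_{ij}e^{-d_{ij}w}$. Here $\vartheta_i(\tau)=-\sum\tau_j+\cdots$ is the solution, analytic near zero, of
$$\vartheta+\log\Big(1+\sum_j\tau_je^{-d_{ij}\vartheta}\Big)=0 .$$

Let $\varphi_i$ be the density of $\xi_i$. Up to negligible terms, the index $i$ thus contributes
$$\operatorname{Prob}(\xi_i>w)+w^{-1}\varphi_i(w)\,E\big[1_{\Omega_i}\Psi_i(\tau,w)\big],$$
where
$$\Psi_i(\tau,w)=w\int_{\vartheta_i(\tau)}^0\exp\Big(-\frac{s(w-\mu_i)}v-\frac{s^2}{2v}\Big)ds=\sum_{\mathbf k\ne0}q_{i,\mathbf k}(w)\,\tau^{\mathbf k}.$$
Expanding the integrand shows that $q_{i,\mathbf k}$ is a polynomial of degree $|\mathbf k|$ with leading coefficient $v^{1-|\mathbf k|}/\mathbf k!$.

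The function $\Psi_i$ is bounded for complex $|\tau_j|\le1/w$, uniformly for large $w$, while $|\tau_j|\le e^{-dw/2}$ on $\Omega_i$. Cauchy's estimates therefore control its Taylor remainders. Omitting $1_{\Omega_i}$ from any fixed moment is negligible. So the function
$$G(w)=w\,e^{w^2/2v}\Big(R(w)-\sum_{i\in I}\operatorname{Prob}(\xi_i>w)\Big)$$
has, with constants $\gamma_i>0$, the asymptotic expansion
$$G(w)\sim\sum_{i\in I}\gamma_ie^{\mu_iw/v}\sum_{\mathbf k\ne0}E\big[Z_i^{\mathbf k}\big]\,q_{i,\mathbf k}(w)\,e^{-\sum_jk_jd_{ij}w}.\tag{3}$$
That is, for each $N$, all sufficiently long truncations have remainder $O(e^{-Nw})$.

This expansion may be differentiated term by term. Indeed, all derivatives of a remainder $r$ are $O(e^{Mw})$, with $M$ independent of the truncation. Apply repeatedly the inequality $|r'(w)|\le2\varepsilon^{-1}\sup|r|+\varepsilon\sup|r''|$, with suprema over $[w,w+\varepsilon]$, starting with $\varepsilon=e^{-Nw/2}$.

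**Extracting a divergent series:** Suppose that $R$, and hence $G$, is differentially algebraic. Let $I_0$ consist of those $i\in I$ for which some $d_{ij}$ equals $d$. Let $\mu$ be the largest $\mu_i$ with $i\in I_0$, and multiply (3) by $e^{-\mu w/v}$.

Define the *defect* of a monomial $w^le^{-\gamma w}$ as $\gamma-dl$. The monomials arising from the term $(i,\mathbf k)$ have defect at least
$$(\mu-\mu_i)/v+\sum_jk_j(d_{ij}-d).$$
The indices $i\notin I_0$ thus produce only finitely many monomials of defect at most zero. Subtract these. The resulting function is still differentially algebraic, and its expansion has only non-negative defects. This expansion formally satisfies the same equation with constant coefficients as the function.

Consider formal sums of monomials of non-negative defect, with only finitely many terms below each bound on $\gamma$. They form a differential ring. Retain the monomials of defect zero and put $z=we^{-dw}$. This defines a ring homomorphism to $\mathbf C[[z]]$ which carries $\partial_w$ to $-dz\,\partial_z$.

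The image $\sum_{k\ge1}a_kz^k$ of our expansion therefore satisfies a non-trivial algebraic differential equation. Its coefficients are
$$a_k=\frac{v^{1-k}}{k!}\sum_{i\in I_0,\ \mu_i=\mu}\gamma_i\,E\Big[\Big(\sum_{j:\,d_{ij}=d}Z_{ij}\Big)^k\Big].$$
All terms are positive, and the $Z_{ij}$ are non-degenerate lognormal. So $a_k\ge e^{ck^2}$ for some $c>0$ and all large $k$. This contradicts Maillet's theorem and proves §4 Proposition.

**12. Passing to continuous averages:** To prove §4 Corollary, let $\Pi(\varpi)$ be the payoff whose expectation is $\mathcal C(\varpi)$. It depends continuously on $\varpi$ as a square-integrable random variable. By the Cameron–Martin formula,
$$\mathcal C(\varpi+\eta)=E\Big[\Pi(\varpi)\exp\Big(\frac1\sigma\int_0^T\eta\,dW-\frac{\|\eta\|^2}{2\sigma^2}\Big)\Big].$$
So $\mathcal C$ is analytic on every finite-dimensional affine subspace. Moreover
$$\partial_\lambda^\alpha\,\mathcal C\Big(\varpi+\sum\lambda_j\eta_j\Big)=E\big[\Pi(\varpi)\,\Xi_{\alpha,\lambda}\big],\tag{4}$$
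with square-integrable variables $\Xi_{\alpha,\lambda}$ that do not depend on $\varpi$.

The primitives of the $\eta_j$ are linearly independent. Hence there are dates $0<t_1<\dots<t_n<T$ for which the matrix with entries $\int_0^{t_i}\eta_j$ is invertible. Let $C(\lambda)$ be the price of the Asian option with these fixing dates and with
$$\log F_i=\sum_j\lambda_j\int_0^{t_i}\eta_j .$$
By §4 Theorem it is not differentially algebraic. Its derivatives are given by (4), with its own payoff $\Pi_\infty$ at $\lambda=0$ in place of $\Pi(\varpi)$.

Choose curves $\varpi_l$ for which the measures $T^{-1}S_0\exp(\int_0^t\varpi_l)\,dt$ converge weakly to the sum of unit masses at the $t_i$. By continuity of Brownian paths and dominated convergence, $\Pi(\varpi_l)$ tends to $\Pi_\infty$ in mean square. So the derivatives (4) for $\varpi_l$ converge to those of $C(\lambda)$.

Take any $r$ distinct monomials in the derivatives. Evaluated on $C$, they are linearly independent functions of $\lambda$. So there are $r$ points at which the determinant of their values is non-zero. Form the same determinant $\Delta(\varpi)$ from the derivatives (4). It is continuous in $\varpi$, analytic on lines, and non-zero at $\varpi_l$ for large $l$. Its zero set is therefore closed and nowhere dense.

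There are only countably many finite sets of monomials. By Baire's theorem all their determinants are non-zero on a dense $G_\delta$ set, and this proves §4 Corollary.

## Part III

**13. Remarks about hedging:** This paragraph determines all algebraic relations among the sensitivities of an arithmetic option with $n\ge2$. Regard $C$ as a function of $F$, $K$ and $\Sigma$. Homogeneity and the Black–Scholes equation give the familiar identities, compare [**RW**],
$$K\frac{\partial C}{\partial K}=C-\sum_iF_i\frac{\partial C}{\partial F_i},\qquad \frac{\partial C}{\partial\Sigma_{ii}}=\frac{F_i^2}2\frac{\partial^2C}{\partial F_i^2},\qquad \frac{\partial C}{\partial\Sigma_{ij}}=F_iF_j\frac{\partial^2C}{\partial F_i\,\partial F_j}\quad(i<j).$$

**Corollary:** *Every polynomial relation among the partial derivatives of $C$, with coefficients rational in $F$, $K$ and $\Sigma$, lies in the differential ideal generated by these identities.*

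Indeed, the identities and their derivatives eliminate every differentiation with respect to $K$ or $\Sigma$. What remains of a relation is a polynomial in the derivatives with respect to the forwards. Clear its denominators and apply §4 Theorem for each fixed $K$ and $\Sigma$. All its coefficients vanish, which proves the Corollary.

In particular, for fixed $K$ and $\Sigma$, no Delta or Gamma is an algebraic function of the forwards, the price and the remaining derivatives in the forwards. Nor is any of these hedging parameters reducible. For if one of them lay in $\mathcal D$, then $C$ would be differentially algebraic over $\mathcal D$, contrary to §4 Theorem.
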